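\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\hk}{HyperK\"{a}hler}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\sg}{\boldsymbol{\sigma}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}
\title{Hidden Symmetries and Integrability of\\ Geodesic Motion on BPS Monopole Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Lee-Weinberg-Yi monopole metrics, including all massless limits, have a geodesic flow that is Liouville integrable by Killing tensors. When the reduced mass matrix has rank one we find a Runge-Lenz vector and a $4\times4$ Lax matrix, and prove integrability in every dimension. This covers the Taubian-Calabi metrics and, by a limit, the Calabi metrics on $T^*\mathbb{CP}^n$. Apart from products of rank one examples and flat space, no Lee-Weinberg-Yi metric is integrable, even locally. For any gauge group, the motion of a connected set of distinct fundamental monopoles is therefore integrable exactly when at most two of them are massive. The same obstruction applies to the asymptotic metric of three or more $SU(2)$ monopoles, for either sign of the mass parameter.
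\end{abstract}

\section{Introduction}

The aim of this paper is to decide when the slow classical motion of distinct fundamental BPS monopoles is integrable. Gibbons and Rychenkova \cite{GR} obtained the Lee-Weinberg-Yi metrics \cite{LWY1} and their massless limits \cite{LWY2} as \hk\ quotients of flat space, and used this description to exclude bound geodesics. They asked whether the Taubian-Calabi and Calabi metrics have hidden symmetries, and whether the Runge-Lenz vector of Taub-NUT space has analogues among their examples. We answer both questions affirmatively and find all the integrable members of the Lee-Weinberg-Yi family.

We call a metric in dimension $n$ \emph{integrable} if its geodesic flow has $n$ functionally independent, Poisson commuting first integrals which are polynomial in the momenta. The homogeneous parts of such integrals are Killing tensors. We call the metric \emph{locally integrable} if such integrals exist over some non-empty open subset of the manifold. No bound is placed on their degree.

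Let $\mu_{ab}=\langle\nu_a,\nu_b\rangle$ be the Gram matrix of arbitrary vectors $\nu_1,\dots,\nu_m$, and let $g_\mu$ be the Lee-Weinberg-Yi metric on $\re^{4m}$ with reduced mass matrix $\mu$. By a theorem of Bielawski \cite{B}, this family contains every complete, simply connected \hk\ $4m$-manifold of finite topological type with an effective tri-Hamiltonian $T^m$ action and a commuting $SU(2)$ action rotating the complex structures.

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item[(i)] $g_\mu$ is integrable;
\item[(ii)] $g_\mu$ is locally integrable;
\item[(iii)] any two of the vectors $\nu_a$ are parallel or orthogonal.
\end{enumerate}
If $\mu$ has rank one, the flow conserves the Runge-Lenz vector (\ref{RL}), which is quadratic in the momenta.
\end{theorem}

\begin{theorem}\label{cal}
The Calabi metric on $T^*\mathbb{CP}^n$ is integrable for every $n$.
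\end{theorem}

\begin{theorem}\label{gm}
The Gibbons-Manton metric \cite{GM2} of $k\ge3$ monopoles is not locally integrable, for either sign of the mass parameter.
\end{theorem}

The integrable cases previously known to us in these families are four-dimensional, up to products. They are Taub-NUT space \cite{GM1,FH} and the Eguchi-Hanson metric \cite{GRu,Mi}; see \cite{V} for other multi-centre metrics. In higher dimensions the closest result is due to Chen and Weinberg \cite{CW}. They found an unexplained constant of motion for the Taubian-Calabi metric when the angular momentum and all charges vanish. We shall see that it is a component of our Runge-Lenz vector.

Several of our tools are standard. The Lax matrix is a rational Gaudin matrix twisted by an involution \cite{RS}, and the energy enters it by coupling-constant metamorphosis \cite{HGDR}. The obstruction follows Ziglin \cite{Z} and Morales-Ruiz and Ramis \cite{MR}, and is applied to scaling geodesics of the kind studied in \cite{BGRS}. That method needs single-valued integrals in the complex domain. We prove the required single-valuedness for Killing tensors, so it does not appear as a hypothesis.

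The paper is arranged as follows. Section~\ref{general} gives the geodesic Hamiltonian and a form of Ziglin's lemma. Section~\ref{int} constructs the integrable examples, and section~\ref{non} proves the non-integrability statements. In section~\ref{mass} we express Theorem~\ref{main} in terms of monopole masses. We end with some comments.

\section{\hk\ Quotients and their Geodesics}\label{general}

\subsection{The Hamiltonian}

Write a point of $\re^{4m}$ as $(q_1,\dots,q_m)$ with $q_a\in\co^2$. Put $r_a=q_a^\dagger q_a$ and $\bb r_a=q_a^\dagger\sg q_a$, where $\sg$ denotes the Pauli matrices. The quotient construction of \cite{GR} gives $g_\mu$ in the form
\begin{equation}\label{GH}
ds^2=\tfrac14G_{ab}\,d\bb r_a\cdot d\bb r_b+\tfrac14G^{ab}(d\tau_a+\boldsymbol\omega_{ac}\cdot d\bb r_c)(d\tau_b+\boldsymbol\omega_{bd}\cdot d\bb r_d),
\end{equation}
with $G=R^{-1}+\mu$ and $R=\mathrm{diag}(r_a)$. The one-forms $\boldsymbol\omega$ are the Dirac potentials of the flat case $\mu=0$.

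Let $p_a\in\co^2$ be the momenta, with canonical one-form $\sum\mathrm{Re}(p_a^\dagger dq_a)$, and set
\[
e_a=\mathrm{Re}(p_a^\dagger iq_a),\qquad \bb b_a=\mathrm{Re}(p_a^\dagger\sg q_a).
\]
The vectors $iq_a,\sigma_1q_a,\sigma_2q_a,\sigma_3q_a$ are orthogonal over $\re$ and have squared length $r_a$. Hence $r_a|p_a|^2=e_a^2+\bb b_a^2$, and the horizontal momentum conjugate to $\bb r_a$ is $\bb b_a/2r_a$. Using $G^{-1}=R-RMR$, where $M=(1+\mu R)^{-1}\mu$, we find the inverse metric
\begin{equation}\label{H}
H=\sum_a|p_a|^2+\sum_{a,b}\bigl(\mu_{ab}\,e_ae_b-M_{ab}\,\bb b_a\cdot\bb b_b\bigr).
\end{equation}

This is invariant under the torus $T^m$, under complex conjugation, and under $SU(2)$ acting on all the $q_a$ and $p_a$ at once. The last symmetry is generated by $\bb J=\sum\mathrm{Im}(p_a^\dagger\sg q_a)$.

For $u\in\co^2$ write $\tilde u=(-\bar u_2,\bar u_1)$. The map $(q_a,p_a)\mapsto(\tilde q_a,\tilde p_a)$ reverses $e_a$ and $\bb b_a$. Changing the sign of one $\nu_a$ therefore gives an isometric metric.

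\subsection{Limits of independent functions}

Independent functions may become dependent in a limit. The following version of Ziglin's lemma \cite{Z} repairs this.

\begin{lemma}\label{zig}
Let $X$ be a connected algebraic manifold over $\re$ or $\co$. Let $f_1,\dots,f_n$ be power series in $t$ whose coefficients are regular functions on $X$, with $df_1\wedge\dots\wedge df_n\ne0$, where $d$ acts on $X$. Then there are polynomials $g_1,\dots,g_n$ in the $f_j$ and $t^{\pm1}$ which are power series in $t$ and whose values at $t=0$ are independent.
\end{lemma}

\pf We use induction on the order in $t$ of the wedge product. If the order is positive, the functions $f_j(0)$ are dependent, and so satisfy a polynomial relation $\Pi$. Take $\Pi$ of least degree and choose $j$ with $\partial_j\Pi\neq0$. By minimality, $\partial_j\Pi(f(0))\ne0$. Replacing $f_j$ by $\Pi(f)/t$ multiplies the wedge product by $\partial_j\Pi(f)/t$, which lowers its order by one. \qed

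\section{Explicit Integrable Metrics}\label{int}

In this section $\mu$ has rank one. A coordinate $q_a$ with $\nu_a=0$ splits off as a flat factor, so we take the $\nu_a$ to be non-zero real numbers. Equal weights $\nu_a$ give the Taubian-Calabi metric. Put
\[
K=\sum|p_a|^2,\quad P=\sum\nu_a^2r_a,\quad Q=\sum\nu_ae_a,\quad \bb B=\sum\nu_a\bb b_a,\quad \bb s=\sum\nu_a\bb r_a,
\]
and, for a parameter $\delta\ge0$,
\begin{equation}
h=K-\frac{\bb B^2}{\delta+P}.
\end{equation}
For $\delta=1$ the Hamiltonian (\ref{H}) is $H=h+Q^2$. The value $\delta=0$, for which we remove the point $q=0$, will give the Calabi metric.

\subsection{The Runge-Lenz vector}

Let $\boldsymbol\beta=\bb B/(\delta+P)$. Hamilton's equations for $h/2$ are
\[
\dot q_a=p_a-\nu_a(\boldsymbol\beta\cdot\sg)q_a,\qquad
\dot p_a=\nu_a(\boldsymbol\beta\cdot\sg)p_a-\nu_a^2\boldsymbol\beta^2q_a .
\]
They imply
\[
\dot{\bb s}=2\bb B-2P\boldsymbol\beta=2\delta\boldsymbol\beta,\qquad
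\frac d{dt}\sum\frac{p_a^\dagger\sg p_a}{\nu_a}=2K\boldsymbol\beta-2\boldsymbol\beta^2\bb B=2h\boldsymbol\beta .
\]
Thus the vector
\begin{equation}\label{RL}
\bb A=\delta\sum_a\frac{p_a^\dagger\sg p_a}{\nu_a}-h\,\bb s
\end{equation}
commutes with $h$. Both $\bb A$ and $h$ are invariant under $T^m$, so they commute with $Q$. For $\delta=1$ the components of $\bb A$ are therefore Killing tensors of rank two.

\subsection{The Lax matrix}

On $\co^4=\co^2\oplus\co^2$ define
\[
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
C=\begin{pmatrix}\delta&0\\0&-E\end{pmatrix},\qquad
T(u,v)=(\tilde u,-\tilde v),
\]
where $E$ is a real parameter. With $Z_a=(\nu_aq_a,p_a)$ and $\tilde Z_a=TZ_a$, the Lax matrix is
\begin{equation}\label{lax}
L(\lambda)=N(\lambda)\Omega,\qquad
N(\lambda)=C+\sum_a\left(\frac{Z_aZ_a^\dagger}{1-\lambda\nu_a}+\frac{\tilde Z_a\tilde Z_a^\dagger}{1+\lambda\nu_a}\right).
\end{equation}
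We call the coefficients in $\eta$ of $\Delta(\eta,\lambda)=\det(\eta-iL(\lambda))$ the \emph{spectral invariants}. For real $\lambda$ they are real, since $N$ and $i\Omega$ are Hermitian. They are $SU(2)$ invariant, since $SU(2)$ acts on $L$ by conjugation.

\paragraph{The spectral invariants commute.}
The matrices $S\Omega$ with $S$ Hermitian form the Lie algebra $\mathfrak u(2,2)$ of the form $\Omega$. Give it the inner product $\langle X,Y\rangle=\tr XY$. Put $z_a=1/\nu_a$. The symplectic form of the pair $(q_a,p_a)$ is a fixed multiple of $z_a\mathrm{Re}(Z_a^\dagger\Omega Z_a')$. The moment maps $X_a=z_aZ_aZ_a^\dagger\Omega$ therefore obey commuting copies of the Lie-Poisson bracket, with a normalisation independent of $a$.

The antilinear map $T$ satisfies $T^2=-1$ and $(TZ)^\dagger\Omega\,TW=-\overline{Z^\dagger\Omega W}$. So $X\mapsto\hat X=TXT^{-1}$ is an isometric involution of the Lie algebra $\mathfrak u(2,2)$. It sends $C\Omega$ to $-C\Omega$, and $X_a$ to $-z_a\tilde Z_a\tilde Z_a^\dagger\Omega$. Hence
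\[
L(\lambda)=C\Omega+\sum_a\left(\frac{X_a}{z_a-\lambda}-\frac{\hat X_a}{z_a+\lambda}\right),\qquad \hat L(\lambda)=-L(-\lambda).
\]

Take invariant polynomials $f,g$ on $\mathfrak u(2,2)$, and let $U=\nabla f(L(\lambda))$ and $V=\nabla g(L(\kappa))$. Up to the normalisation, the bracket $\{f(L(\lambda)),g(L(\kappa))\}$ equals
\begin{multline*}
\sum_a\Bigl\langle X_a,\Bigl[\frac U{z_a-\lambda}-\frac{\hat U}{z_a+\lambda},\ \frac V{z_a-\kappa}-\frac{\hat V}{z_a+\kappa}\Bigr]\Bigr\rangle\\
=\frac{\langle L(\lambda)-L(\kappa),[U,V]\rangle}{\lambda-\kappa}
-\frac{\langle L(\lambda)-L(-\kappa),[U,\hat V]\rangle}{\lambda+\kappa}.
\end{multline*}
This vanishes, because $U$ commutes with $L(\lambda)$, $V$ with $L(\kappa)$, and $\hat V$ with $L(-\kappa)$.

\paragraph{They commute with the Runge-Lenz vector.}
The element $\xi_k=C\Omega\,\mathrm{diag}(\sigma_k,\sigma_k)$ of $\mathfrak u(2,2)$ commutes with $C\Omega$. It satisfies $\hat\xi_k=\xi_k$, since $T$ anticommutes with both factors. The flow of $\sum_a\langle\xi_k,X_a\rangle$ thus acts on $L$ by conjugation. This function is $-A_k$, with $E$ in place of $h$.

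\paragraph{Recovering the Hamiltonian.}
The identities $u u^\dagger+\tilde u\tilde u^\dagger=|u|^2$ and $q_ap_a^\dagger-\tilde q_a\tilde p_a^\dagger=\bb b_a\cdot\sg-ie_a$ give
\[
N(0)=\begin{pmatrix}\delta+P&\bb B\cdot\sg-iQ\\ \bb B\cdot\sg+iQ&K-E\end{pmatrix}.
\]
It follows that
\[
\tr L(0)=4iQ,\qquad \tr L(0)^2=-4(\Phi+Q^2),\qquad \Phi=(\delta+P)(h-E).
\]
So $Q$ and $\Phi$ are polynomials in the spectral invariants.

Now substitute $E=h$, as in \cite{HGDR}. Suppose that $F$ commutes with $\Phi$ for each fixed $E$. At points where $h=E$ we have $d\Phi=(\delta+P)dh$, so $\{F,h\}=0$ there. The substitution changes $dF$ only by a multiple of $dh$. It therefore turns such functions into integrals of $h$ and respects the brackets between them.

From now on $E=h$. The spectral invariants commute with one another and with $h$, $Q$, $\bb J$ and $\bb A$. Rescaling the momenta by $t$ changes $L$ into a conjugate of $tL$, so they are homogeneous polynomials in the momenta of degree at most four.

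\subsection{Counting the integrals}

\begin{proposition}\label{count}
For all non-zero weights and all $\delta\geq0$ there are $4m-2$ independent $SU(2)$ invariant functions $I_j$, polynomial in the momenta, which commute with one another and with $h$, $Q$ and $\bb A$.
\end{proposition}

\pf Suppose first that $\delta>0$ and that the $|\nu_a|$ are distinct. The pole of $L$ at $\lambda=z_a$ has rank one, so
\[
\Delta_a(\eta)=\lim_{\lambda\to z_a}(1-\lambda\nu_a)\Delta(\eta,\lambda)=-iZ_a^\dagger\Omega\adj(\eta-iL_a)Z_a .
\]
Here $L_a$ is $L(z_a)$ with the singular term omitted. This is a cubic in $\eta$. We take the $I_j$ to be $h$, $Q$ and the four coefficients of each of $\Delta_2,\dots,\Delta_m$.

To prove independence, replace $Z_a$ by $tZ_a$ for all $a\ge2$ and let $t\to0$. Then $h$ and $Q$ become functions of $Z_1$ alone, and
\[
t^{-2}\Delta_a\to-iZ_a^\dagger\Omega\adj(\eta-i\Lambda_a)Z_a,
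\]
where $\Lambda_a$ depends only on $Z_1$. The limiting Jacobian is block triangular.

Evaluate it at $q_1=0$, $p_1\neq0$. There $dh$ and $dQ$ are independent and $E=|p_1|^2$. With $\rho=\nu_1/\nu_a$ we have
\[
\Lambda_a=\begin{pmatrix}0&\delta\\-S&0\end{pmatrix},\qquad
S=\frac{p_1p_1^\dagger}{1-\rho}+\frac{\tilde p_1\tilde p_1^\dagger}{1+\rho}-E .
\]
The eigenvalues of $S$ are $E\rho/(1-\rho)$ and $-E\rho/(1+\rho)$, which are distinct and non-zero. So $\Lambda_a$ has four distinct eigenvalues. The coefficients of $\adj(\eta-i\Lambda_a)$ span the same space as $1,\Lambda_a,\Lambda_a^2,\Lambda_a^3$. The forms $Z_a^\dagger\Omega\Lambda_a^jZ_a$, $0\le j\le3$, have independent differentials at any cyclic vector $Z_a$ of $\Lambda_a$. Every diagonal block therefore has full rank.

For arbitrary parameters, use the weights $\nu_a+at$ and the parameter $\delta+t$. The first case applies for small $t>0$. After multiplication by powers of $t$, its integrals are power series in $t$ with coefficients in $\re[q,p,(\delta+P)^{-1}]$. Lemma~\ref{zig} gives $4m-2$ independent functions in this ring. Their invariance and commutation relations pass to the limit, because $h$, $Q$ and $\bb A$ are regular at $t=0$. \qed

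\subsection{The Taubian-Calabi metrics}\label{tc}

Take $\delta=1$ and add $J_3$ and $A_3$ to the $I_j$. These $4m$ functions commute with one another and with $H=h+Q^2$.

The $I_j$ are constant on $SU(2)$ orbits. The restrictions of $dJ_3$ and $dA_3$ to an orbit are independent wherever $(\bb J\times\bb A)_3\neq0$. To see that this happens somewhere, let only $q_1$ and $p_1$ be non-zero, with $q_1$ small. Then $\bb A$ is close to $p_1^\dagger\sg p_1/\nu_1\ne0$, while $\bb J$ is a surjective linear function of $q_1$. By analyticity the $4m$ functions are independent on a dense open set.

Every metric $g_\mu$ with $\mu$ of rank one is thus integrable. Under condition (iii) of Theorem~\ref{main}, the non-zero $\nu_a$ fall into mutually orthogonal classes of parallel vectors. Then $g_\mu$ is a product of rank one metrics and flat space. This proves that (iii) implies (i), and (i) obviously implies (ii).

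\subsection{The Calabi metrics}

Take $\delta=0$, all $\nu_a=1$ and $m=n+1$. The Calabi metric is the quotient of the level set $\bb s=\boldsymbol\zeta\neq0$ by the circle generated by $Q$ \cite{GR}. The gradients $2\sigma_kq$ of the components of $\bb s$ are orthogonal and have squared length $4P$. So $h$ is the squared length of the part of $p$ tangent to the level set. The geodesic flow is therefore the symplectic reduction of the flow of $h$ at $\bb s=\boldsymbol\zeta$, $Q=0$.

Since now $\bb A=-h\bb s$, the $I_j$ commute with $\bb s$. The map $\bb s$ has rank two on a generic $SU(2)$ orbit, so the $I_j$ and $\bb s$ together have rank at least $4m$. We can therefore select $4m-4$ of the $I_j$ which, together with $s_1,s_2,s_3,Q$, are independent. The selected functions and $Q$ stay independent on some level $\bb s=\boldsymbol\zeta\neq0$. All non-zero levels are related by rotation and scaling, so it suffices to treat this one.

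Let $X$ be the connected manifold $\{\bb s=\boldsymbol\zeta,\ Q=0\}$. The shift $p_a\mapsto p_a+itq_a/P$ identifies $X\times\re$ with $\{\bb s=\boldsymbol\zeta\}$, with $t=Q$. Apply Lemma~\ref{zig} to the selected functions, which are polynomials in $t$. We obtain $4m-4$ polynomials in the $I_j$ and $Q^{\pm1}$ that are regular on $\{\bb s=\boldsymbol\zeta\}$ and independent on $X$.

These functions descend to the cotangent bundle of the level set. There they commute with one another and with $h$ and $Q$ where $Q\neq0$, and so everywhere by continuity. Reducing at $Q=0$ gives $4n$ independent commuting integrals, polynomial in the momenta. This proves Theorem~\ref{cal}.

\section{Non-Integrable Metrics}\label{non}

\subsection{Continuation of Killing tensors}

Killing tensors of a given rank correspond to the parallel sections of a linear connection on a bundle of finite rank. The coefficients of this connection are built from the curvature and its covariant derivatives \cite{W}. For an analytic metric, a local polynomial integral is therefore analytic. It continues along every path in the complex domain on which the metric is holomorphic and non-degenerate. Continuation preserves commutation and independence, but may produce branching.

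Let $Y$ be a connected complex manifold, $D$ a holomorphic function on $Y$, and $\Sigma=\{D=0\}$. Let $H$ be a non-degenerate holomorphic inverse metric on $Y\setminus\Sigma$ such that $DH$ is holomorphic over all of $Y$. Borrowing a term from \cite{Hi}, we call $o\in\Sigma$ a \emph{fold point} if $dD(o)\ne0$ and, on $T^*_oY$,
\[
DH=\text{const}\cdot\sum_{k=1}^3p(V_k)^2 ,
\]
where the constant is non-zero and the vectors $V_k$ are linearly independent and not all tangent to $\Sigma$.

\begin{lemma}\label{fold}
Every polynomial integral is unchanged by continuation along a small loop around $\Sigma$ at a fold point.
\end{lemma}

\pf Null vectors span $\co^3$. So there is a covector $z_0$ at $o$ with $\sum p(V_k)^2=0$ and $\sum p(V_k)\,dD(V_k)\ne0$. The holomorphic Hamiltonians $\Psi_E=D(H-E)$ all vanish at $z_0$, and $\{\Psi_E,D\}\neq0$ there. Hence, for small $E$, the orbits of $\Psi_E$ near $z_0$ are discs on which $D$ is a coordinate.

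Consider the points $z$ near $z_0$ for which $D(z)\ne0$ and $E=H(z)$ is small. They form an open set. It is non-empty, since it contains points of the orbit of $\Psi_0$ through $z_0$.

The orbit of $\Psi_E$ through such a point lies in $\Psi_E=0$, so away from $\Sigma$ it is a reparametrised geodesic. On it, the circle $|D|=|D(z)|$ is a closed curve in phase space whose projection winds once around $\Sigma$. An integral is constant along this curve. It therefore agrees with its continuation on an open set, and hence identically. \qed

The conclusion also holds at any smooth point of $\Sigma$ that is a limit of fold points, since small loops at nearby points are freely homotopic.

\subsection{Collinear geodesics}\label{coll}

Both families below have totally geodesic submanifolds with metric
\begin{equation}\label{line}
4\,ds^2=\mu(dr,dr)+c\sum_i\frac{d\ell_i^2}{\ell_i},
\end{equation}
where $\mu$ is positive definite, $c\ne0$, and the $\ell_i$ are linear forms in $r$. The geodesic equation is
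\[
\mu(\ddot r,\cdot)+2c\sum_i\ell_i(r)^{-1/2}\,\frac{d^2\ell_i(r)^{1/2}}{dt^2}\;\ell_i=0 .
\]
Suppose that a real vector $w$ satisfies $\mu(w,\cdot)=c\sum\ell_i$, with all $\ell_i(w)\ne0$. Define the quadratic form $W=c\sum\ell_i^2/\ell_i(w)$, so that $\mu(w,\cdot)=W(w,\cdot)$. Let $v\neq0$ be another eigenvector:
\[
\mu(v,\cdot)=\alpha W(v,\cdot),\qquad\alpha\neq0,1 .
\]
Then $v$ is orthogonal to $w$ for both forms.

Put $r=x^2w+2xy\,v$, so that
\[
\sqrt{\ell_i(r)/\ell_i(w)}=x+y\,\ell_i(v)/\ell_i(w)+O(y^2).
\]
At order zero in $y$ the geodesic equation gives $(1+x^2)\dot x^2=\text{const}$. At first order it gives
\[
\alpha\frac{d^2(xy)}{dt^2}+\frac{\ddot y}x-\frac{\ddot x\,y}{x^2}=0 .
\]
With $x$ as the independent variable this becomes
\begin{equation}\label{nve}
(1+\alpha x^2)\bigl[(1+x^2)y''-xy'\bigr]+2\alpha x(1+x^2)y'+(1-\alpha x^2)y=0 .
\end{equation}
Its solutions are normal Jacobi fields along the geodesic $\gamma(x)=x^2w$.

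\begin{lemma}\label{mon}
Let $\mathcal G$ be the Zariski closure of the monodromy group of (\ref{nve}). Its identity component $\mathcal G^0$ is not abelian.
\end{lemma}

\pf The equation is Fuchsian. Its exponents are $0,\frac32$ at $x=\pm i$, and $0,0$ at $x=\pm i/\sqrt\alpha$. At infinity the solutions behave as $x^{\pm1}$.

The repeated exponent gives a non-trivial unipotent monodromy matrix $u$. This matrix and all its conjugates lie in $\mathcal G^0$. If $\mathcal G^0$ were abelian, the conjugates would commute with $u$ and so have the same unique fixed line. That line would be invariant under $\mathcal G$.

There would then be a solution $y=(x-i)^{a}(x+i)^{b}\,\Pi(x)$, with $a,b\in\{0,\frac32\}$, $\Pi$ a polynomial, and $a+b+\deg\Pi=\pm1$. This forces $y=y_0+y_1x$. But for this $y$ the left-hand side of (\ref{nve}) is $y_0(1-\alpha x^2)+2\alpha y_1x$, which vanishes only if $y=0$. \qed

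\begin{proposition}\label{obs}
Let $\dim Y=n\geq3$. Suppose that the geodesic $\gamma$ and the Jacobi fields above continue holomorphically in $Y$, with $x$ ranging over the complement of a finite subset of $\co$. Suppose also that $D\circ\gamma$ has finitely many zeros, and that $x=\pm i$, $\pm i/\sqrt\alpha$ are simple zeros at which $\gamma(x)$ is a limit of fold points. Then the metric is not locally integrable.
\end{proposition}

\pf The argument is that of \cite{Z,MR}, combined with Lemma~\ref{fold}.

Suppose that there are $n$ independent commuting polynomial integrals, and continue them to a generic point of $\gamma$. Their differentials span a Lagrangian subspace, which must contain $dH$. So $n-1$ of them, $F_1,\dots,F_{n-1}$, are independent together with $H$. The form $dH\wedge dF_1\wedge\dots\wedge dF_{n-1}$ is polynomial in the momenta, so it vanishes identically on only finitely many of the connected levels $H=E$. Give $\gamma$ a non-zero energy outside this finite set.

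Choose a small transversal $\mathcal S$ to the orbit within the energy level, with Darboux coordinates $u\in\co^{2n-2}$ centred on the orbit. The $F_j$ restrict to independent commuting functions on $\mathcal S$.

Take one simple loop in the $x$-plane around each of the four finite singular points of (\ref{nve}), chosen to generate its monodromy. By Lemma~\ref{fold}, the group generated by these loops acts trivially on the $F_j$. On a subgroup of index two, $\dot x$ is also single-valued, so the loops lift to closed curves on the orbit. The return maps $\varphi$ of $\mathcal S$ along these curves are symplectic and preserve the $F_j$.

Apply Lemma~\ref{zig} to the series $F_j(tu)$. These commute and are invariant under $u\mapsto t^{-1}\varphi(tu)$. At $t=0$ we obtain $n-1$ independent commuting polynomials $g_j$, invariant under all the linear maps $d\varphi(0)$.

Let $\mathcal G'$ be the Zariski closure of the group of these linear maps. Each element of its Lie algebra is generated by a quadratic Hamiltonian that commutes with all the $g_j$. At a generic point, the differential of this Hamiltonian lies in the Lagrangian span of the $dg_j$. Any two such Hamiltonians therefore commute, and the identity component of $\mathcal G'$ is abelian.

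The normal Jacobi fields (\ref{nve}) form an invariant plane in $T_0\mathcal S$. On this plane $\mathcal G'$ acts as a subgroup of $\mathcal G$ of index at most two. This contradicts Lemma~\ref{mon}. \qed

\subsection{The Lee-Weinberg-Yi metrics}

Suppose that condition (iii) of Theorem~\ref{main} fails. After relabelling, and changing the sign of $\nu_2$ if necessary,
\[
\mu_{12}<0,\qquad d=\mu_{11}\mu_{22}-\mu_{12}^2>0 .
\]

Consider the real plane $q_1=(\xi_1,0)$, $q_2=(\xi_2,0)$, $q_b=0$ for $b\ge3$. It is the common fixed set of three isometries: complex conjugation, the map $q_a\mapsto\sigma_3q_a$ for all $a$, and the map $q_b\mapsto-q_b$ for $b\geq3$. So it is totally geodesic. Its metric is (\ref{line}), with $c=1$, $\ell_a=r_a=\xi_a^2$, and the upper $2\times2$ block $\mu'$ of $\mu$.

The equation $\mu'w=(1,1)$ has the positive solution
\[
w=d^{-1}\bigl(\mu_{22}+|\mu_{12}|,\ \mu_{11}+|\mu_{12}|\bigr).
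\]
The eigenvalues of $\mathrm{diag}(w)\mu'$ are $1$ and
\begin{equation}
\alpha=d\,w_1w_2=\frac{(\mu_{11}+|\mu_{12}|)(\mu_{22}+|\mu_{12}|)}{\mu_{11}\mu_{22}-\mu_{12}^2}>1 .
\end{equation}

Complexify $\re^{4m}$ to $Y=\co^{4m}$ and put $D=\det(1+\mu R)$. By (\ref{H}), $DH$ is a polynomial. By (\ref{GH}), the determinant of $H$ is $D^{-2}$. The geodesic $\gamma$ is the line $\xi_a=\sqrt{w_a}\,x$, and along it
\[
D=(1+x^2)(1+\alpha x^2).
\]
All four zeros are simple. It remains to check the fold condition.

The matrix $DM=\adj(1+\mu R)\,\mu$ is symmetric, and $\partial D/\partial r_a=(DM)_{aa}$. At each of the four points it is therefore non-zero and of rank one. Write it as $\kappa\,uu^t$, where $(1+\mu R)u=0$. Then
\[
DH=-\kappa\sum_kp(V_k)^2,\qquad V_k=(u_a\sigma_kq_a)_{a=1}^m,\qquad
dD(V_k)=2\kappa\sum_au_a^3\,(\bb r_a)_k .
\]
Since $u=-\mu Ru$ and only $r_1,r_2$ are non-zero, $(u_1,u_2)\neq0$. The $V_k$ are thus linearly independent.

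If $u_1^3\bb r_1+u_2^3\bb r_2\neq0$, the point is a fold point. Otherwise both terms are non-zero. We then rotate $q_1$ alone by an arbitrarily small element of $SU(2)$, which changes neither $D$ nor $u$ and makes the sum non-zero. In both cases Proposition~\ref{obs} applies. Hence (ii) implies (iii), and Theorem~\ref{main} is proved.

\subsection{The asymptotic metric of $SU(2)$ monopoles}

The Gibbons-Manton metric has the form (\ref{GH}), with monopole positions $\bb x_1,\dots,\bb x_k$ in place of the $\bb r_a$, and
\[
G_{aa}=1+\sum_{b\neq a}\frac c{r_{ab}},\qquad G_{ab}=-\frac c{r_{ab}}\quad(a\neq b),\qquad r_{ab}=|\bb x_a-\bb x_b| .
\]
Monopoles correspond to $c<0$. The case $c>0$ is the positive mass version constructed in \cite{GR}.

Configurations on the third axis are fixed by rotations about it, so they are totally geodesic for $G_{ab}\,d\bb x_a\cdot d\bb x_b$. In a gauge in which the Dirac potentials vanish along the relevant half-axes, their geodesics lift horizontally with constant phases. If the monopoles are ordered along the axis, we obtain (\ref{line}) with $\mu$ the identity and with forms $\ell_{ab}=x_b-x_a$ for $a<b$. Here $x_a$ is the third coordinate of $\bb x_a$.

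We find $w_a=c(2a-k-1)$ and
\[
(Wv)_a=\frac12\sum_{b\neq a}\frac{v_a-v_b}{|a-b|}.
\]
For $v_a=a^j$, expand $(a^j-b^j)/(a-b)=\sum_{i<j}a^{j-1-i}b^i$. The difference $\sum_{b<a}b^i-\sum_{b>a}b^i$ is a polynomial in $a$ with leading term $2a^{i+1}/(i+1)$. Thus $W$ is triangular on polynomials in $a$, and has the simple eigenvalues
\[
\epsilon_0=0,\qquad\epsilon_j=1+\tfrac12+\dots+\tfrac1j\quad(1\le j\le k-1).
\]
For $k\geq3$ we may take $\alpha=1/\epsilon_2=2/3$.

Let $Y$ be a complex neighbourhood of the curve $\gamma(x)$, $x\neq0$, on which the $r_{ab}$ and the Dirac potentials are holomorphic. Put $D=\det G$. Local integrals anywhere on the real manifold can be continued to $Y$, by following a real path and making complex detours around $D=0$. Along $\gamma$ we have $G=1+W/x^2$, so $D=\prod_j(1+\epsilon_j/x^2)$ has simple zeros.

At one of these zeros, and at nearby points of $\Sigma$, we have $\adj G=\kappa\,uu^t$ with $\kappa\neq0$. So $DH$ has the required form, where $V_l$ is the horizontal lift of $\sum_au_a\,\partial/\partial(\bb x_a)_l$. Moreover
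\[
dD(V_l)=-\kappa c\sum_{a<b}\frac{(u_b-u_a)^3\,(\bb x_b-\bb x_a)_l}{r_{ab}^3}.
\]
On $\gamma$ we can take $u$ to be a real, non-constant eigenvector of $W$. The displacement of each $\bb x_a$ by $u_a$ along the first axis is tangent to $\Sigma$, by reflection symmetry. Along a curve in $\Sigma$ with this tangent and with parameter $t$,
\[
dD(V_1)=-\kappa c\,t\sum_{a<b}\frac{(u_b-u_a)^4}{\bigl(2cx^2(b-a)\bigr)^3}+O(t^2).
\]
The sum is non-zero, so the zero is a limit of fold points. Proposition~\ref{obs} now proves Theorem~\ref{gm}. The centre of mass splits off locally as a flat factor, so the relative metric is not locally integrable either.

\section{Massive and Massless Monopoles}\label{mass}

\subsection{Arbitrary gauge group}

Consider distinct fundamental monopoles whose roots form a connected subdiagram of a Dynkin diagram. Let their masses be $m_j\ge0$, with total $M>0$. The subdiagram is a tree, and there is one relative position $\bb r_a$ for each link. After a positive rescaling of each $\bb r_a$, which does not affect condition (iii), $\mu$ is the matrix of the free kinetic energy in the centre of mass frame \cite{LWY1,LWY2}.

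Two links $a,b$ cut the tree into three parts. Let their masses be $M_1,M_2,M_3$, with $M_2$ in the middle. Then
\[
\mu_{aa}=\frac{M_1(M-M_1)}M,\qquad\mu_{bb}=\frac{M_3(M-M_3)}M,\qquad|\mu_{ab}|=\frac{M_1M_3}M,
\]
so that $\mu_{aa}\mu_{bb}-\mu_{ab}^2=M_1M_2M_3/M$. Condition (iii) therefore fails exactly when some pair of links leaves a massive monopole in each part.

Such a pair exists whenever there are three massive monopoles. Indeed, two of them are leaves of the smallest subtree containing all three, and we may cut the links attaching these leaves. Theorem~\ref{main} thus shows that \emph{the motion is integrable if and only if at most two of the monopoles are massive}.

\subsection{The constant of Chen and Weinberg}

For $SU(m+2)\to SU(m)\times U(1)^2$ there are two massive monopoles and a massless cloud, and the metric is Taubian-Calabi. Take $\nu_a=1/a_0$ for all $a$, and restrict to the plane
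\[
q_1=\bigl((x+y)/\sqrt2,\ 0\bigr),\qquad q_2=\bigl(0,\ (x-y)/\sqrt2\bigr),
\]
with the other $q_a$ zero. Its metric is $dx^2+dy^2+(d(xy))^2/a_0^2$, which is the system studied in \cite{CW}. Substituting the momenta in (\ref{RL}) gives
\[
A_3=2a_0\bigl(p_xp_y-h\,xy/a_0^2\bigr)=2a_0\,\dot x\dot y\,\bigl(1+(x^2+y^2)/a_0^2\bigr).
\]
Up to the factor $2a_0$, this is the constant in equation (4.12) of \cite{CW}. Chen and Weinberg found no extension of it to non-zero angular momentum or charge. The vector $\bb A$ provides that extension.

\section{Concluding Comments}

We have classified the integrable Lee-Weinberg-Yi metrics, and have shown that the Calabi metrics are integrable while the Gibbons-Manton metrics of three or more monopoles are not. The Runge-Lenz vector also survives quantisation. On a Ricci flat manifold, a Killing tensor $K^{ij}$ gives an operator $\nabla_iK^{ij}\nabla_j$ that commutes with the Laplacian \cite{Ca}.

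Some questions are not settled here. For distinct $|\nu_a|$ our integrals are explicit and have degree at most four. When weights coincide, Lemma~\ref{zig} supplies them without a bound on the degree. In the non-integrable cases we have excluded a complete commuting family, but not every additional Killing tensor. Finally, we have not treated the exact $SU(2)$ monopole metrics, or quotients at non-zero level of the moment map other than the Calabi metrics.

\end{document}
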